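\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathrm{V}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\UU}{\mathrm{UU}}
\newcommand{\OO}{\mathrm{OO}}
\newcommand{\UO}{\mathrm{UO}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Det}{\operatorname{det}}
\newcommand{\ee}{\mathrm{ee}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\oo}{\mathrm{oo}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Kuperberg's factors]{Kuperberg's factors of $x$-enumerations: Alternating sign matrix models and non-negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

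\begin{abstract}
In 2002, Kuperberg factorized the weighted enumerations of several classes of alternating sign matrices (ASMs). He observed that the factors seem to have non-negative coefficients, and asked whether they enumerate classes of ASMs themselves. We construct such classes for the three-variable factor that belongs to ASMs with two U-turn sides, for its companion factor, and for both factors that belong to quarter-turn symmetric ASMs. These classes consist of symmetric matrices with two U-turn sides and as many non-zero diagonal entries as possible. We prove non-negativity for nine of the ten families of factors, including two of the three multivariate families. For the tenth family we obtain a positive expansion in another basis, which settles only its lowest and highest coefficient with respect to the U-turn weight. The proofs rest on a determinant formula for a six-vertex model with a triangular reflection matrix and a U-turn boundary, and on a positivity criterion for Pfaffians of Taylor coefficients.
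\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix in which all partial sums of rows (from the left) and of columns (from the top) are $0$ or $1$, and all complete row and column sums are $1$. The smallest example that is not a permutation matrix is
\[
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}.
\]
The formula $\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ for the number of $n\times n$ ASMs was conjectured by Mills, Robbins and Rumsey \cite{MRR83} and proved by Zeilberger \cite{Zei} and by Kuperberg \cite{Kup96}. The \emph{$x$-enumeration} of a class of ASMs is the generating function in which each symmetry orbit of $-1$'s has weight $x$. These polynomials are not given by product formulas, but Robbins \cite{Rob} found experimentally that they tend to split into two large factors.

Kuperberg \cite{Kup02} proved many such factorizations. We keep his notation, in which the subscripts V, HT and QT stand for vertical, half-turn and quarter-turn symmetry, each U for a side with U-turns, and each O for a diagonal symmetry axis that carries only zeros. The variables $y$ and $z$ record orientations of U-turns or, for HT and OO, a statistic of one quadrant. By \cite[Theorem~4]{Kup02},\footnote{Numbers of statements in \cite{Kup02} refer to the arXiv version.} there are polynomials such that
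\begin{equation}\label{factors}
\begin{aligned}
A(2n;x)&=2A_\V(2n+1;x)\,\tA_\V(2n;x),\\
A_\HT(2n;x,1)&=A(n;x)\,A^{(2)}_\HT(2n;x,1),\\
A_\UU(4n;x,y,z)&=A_\V(2n+1;x)\,A^{(2)}_\UU(4n;x,y,z),\\
A_\QT(4n;x)&=A^{(1)}_\QT(4n;x)\,A^{(2)}_\QT(4n;x),\\
A_\OO(4n;x,y)&=A_{\mathrm O}(2n;x)\,A^{(2)}_\OO(4n;x,y),\\
A_\UO(8n;x,y)&=A^{(1)}_\UO(8n;x)\,A^{(2)}_\UO(8n;x,y),\\
A^{(2)}_\HT(4n;x,1)&=A^{(2)}_\UU(4n;x,1,1)\,\tA^{(2)}_\UU(4n;x),\\
A^{(2)}_\HT(4n+2;x,1)&=2A^{(2)}_\UU(4n;x,1,1)\,\tA^{(2)}_\UU(4n+4;x),\\
A^{(2)}_\OO(8n;x,-1)&=(-x)^nA^{(1)}_\UO(8n;x)\,\tA^{(1)}_\UO(8n;x).
\end{aligned}
\end{equation}
We call the ten families that carry a superscript or a tilde \emph{Kuperberg's factors}. They are not defined as generating functions. Kuperberg tabulated irreducible factors and pointed out that non-negativity of their coefficients was unproven in most cases. He reported that the multivariate polynomials $A^{(2)}_\UU$, $A^{(2)}_\OO$ and $A^{(2)}_\UO$ appear to be non-negative as well, and he asked whether the tabulated polynomials $x$-enumerate classes of ASMs \cite[Question~19]{Kup02}.

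The closest earlier result on this question is due to Ayyer, Behrend and Fischer \cite[Section~6]{ABF}, whose partition function for quasi alternating sign triangles is a specialization of the determinant behind $A^{(2)}_\HT(2n;x,1)$. We use their device of imposing an extreme diagonal by means of a triangular solution of the reflection equation.

Our objects are the following. A \emph{UUASM} is a $2n\times2n$ matrix with all partial row and column sums in $\{0,1\}$, such that rows $2k-1$ and $2k$ together have sum $1$ for each $k$, and likewise for columns. In $A_\UU$, the variable $y$ counts even rows with sum $1$, and $z$ counts even columns with sum $1$. We use the same convention for $y$ in $A_\UO$. (Counting the opposite orientation of the U-turns would only reverse the order of the coefficients.)

\begin{prop}\label{bound}
A symmetric $2n\times 2n$ UUASM has at most $n$ non-zero diagonal entries.
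\end{prop}

Let $\E(n)$ be the set of symmetric $2n\times2n$ UUASMs that attain this bound. For $M\in\E(n)$, let
\begin{align*}
\mu(M)&=\#\text{ of $-1$'s on or above the diagonal},\\
\nu(M)&=\#\text{ of even rows with sum }1,\\
\delta(M)&=\#\text{ of $1$'s on the diagonal}.
\end{align*}
The three elements of $\E(1)$, and an element of $\E(2)$ with $(\mu,\nu,\delta)=(3,0,0)$, are
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&0&0&1\\0&0&1&-1\\0&1&-1&1\\1&-1&1&-1\end{pmatrix}.
\]

\subsection{The factor $A^{(2)}_\UU$}
Our first theorem gives a model for this factor in all three variables.

\begin{theo}\label{uu}
For all $n\ge1$,
\[
A^{(2)}_\UU(4n;x,y,z)=\sum_{M\in\E(n)}x^{\mu(M)}y^{\nu(M)}(1+z)^{\delta(M)}.
\]
In particular, $A^{(2)}_\UU(4n;x,1,1)$ is the $x$-enumeration of $\E(n)$ when each diagonal $1$ receives one of two colors.
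\end{theo}

A version with $n$ spectral parameters is given in Theorem~\ref{partdet}.

\subsection{The quarter-turn factors and $\tA^{(2)}_\UU$}
For three further factors, no colors are needed.

\begin{theo}\label{qt}
For all $n\ge1$,
\begin{gather*}
A^{(1)}_\QT(4n;x)=\sum_{\substack{M\in\E(n)\\ \delta(M)=0}}x^{\mu(M)-n},\qquad
A^{(2)}_\QT(4n;x)=\sum_{\substack{M\in\E(n)\\ \delta(M)=n}}x^{\mu(M)},\\
\tA^{(2)}_\UU(4n+4;x)=\sum_{\substack{M\in\E(n)\\ \nu(M)=0}}x^{\mu(M)}.
\end{gather*}
\end{theo}

In the first two sums, the exponent is the number of $-1$'s strictly above the diagonal. The two quarter-turn factors thus differ only in the sign prescribed for the non-zero diagonal entries. Their values at $x=1$, known from \cite[Theorems~2 and~5]{Kup02}, give two new round enumerations.

\begin{cor}
The number of $M\in\E(n)$ with no $1$ on the diagonal is the square of the number of $n\times n$ ASMs. The number of $M\in\E(n)$ with no $-1$ on the diagonal is the number of $2n\times2n$ half-turn symmetric ASMs.
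\end{cor}

The case $\nu=0$, where the U-turns are frozen, is close to the settings of H\"ongesberg's constant term formulas for vertically symmetric alternating sign trapezoids \cite{Hoe} and of the work of Li\'enardy and Walmsley Hagendorf on totally symmetric ASMs \cite{LW}.

\subsection{Non-negativity}
The factors with off-diagonal symmetry are Pfaffians, and they require a different argument. Altogether we obtain the following.

\begin{theo}\label{pos}
For all $n\ge1$, the polynomials
\begin{gather*}
A^{(2)}_\UU(4n;x,y,z),\quad A^{(2)}_\OO(4n;x,y),\quad A^{(1)}_\UO(8n;x),\quad \tA^{(1)}_\UO(8n;x),\\
A^{(1)}_\QT(4n;x),\quad A^{(2)}_\QT(4n;x),\quad \tA^{(2)}_\UU(4n;x),\quad \tA_\V(2n;x),\quad A^{(2)}_\HT(2n;x,1)
\end{gather*}
have non-negative coefficients.
\end{theo}

Binomial determinants and Pfaffians for several polynomials in the second line are contained in, or follow from, \cite{MRR87,BDZ,HM}, and in some cases they already yield non-negativity. We claim novelty only for the first line. For the last factor our result is partial.

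\begin{theo}\label{uo}
There are polynomials $\pi_{n,j}(x)$ with non-negative integer coefficients such that
\[
A^{(2)}_\UO(8n;x,y)=\sum_{j=0}^n\pi_{n,j}(x)\,\bigl((1+y)^2-xy\bigr)^j(x+xy)^{n-j}.
\]
In particular, the coefficients of $y^0$ and of $y^{2n}$ are polynomials in $x$ with non-negative coefficients.
\end{theo}

We do not prove non-negativity for the other powers of $y$ in $A^{(2)}_\UO$. Nor do we find ASM models for $\tA_\V$ or for the four factors with off-diagonal symmetry, so Kuperberg's question remains open for these.

\subsection{Outline of the paper}
Section~\ref{basics} contains the proof of Proposition~\ref{bound}, the formulas that we quote from \cite{Kup02}, and a positivity lemma. We set up the six-vertex model for $\E(n)$ in Section~\ref{weights} and compute its partition function in Section~\ref{evaluation}. Theorems~\ref{uu} and~\ref{qt} are proved in Section~\ref{dets}, and Theorems~\ref{pos} and~\ref{uo} in Section~\ref{pfs}.

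\section{Basics: Proof of Proposition~\ref{bound}, Kuperberg's formulas and a positivity lemma}\label{basics}

\subsection{Proof of Proposition~\ref{bound}}
Call a symmetric matrix $M=(m_{i,j})$ \emph{admissible} if its partial row sums are $0$ or $1$. Let $r_i$ be the sum of row $i$, and put $e_i=m_{i,1}+\dots+m_{i,i-1}$ and $e_i'=e_i+m_{i,i}$. The entries below the diagonal have the same sum as those above it. Hence $\sum_ie_i=\sum_i(r_i-e'_i)$, that is,
\begin{equation}\label{count}
\sum_i(e_i+e_i')=\sum_ir_i.
\end{equation}
Call a diagonal zero \emph{covered} if $e_i=1$. Then $e_i+e_i'$ is $1$ at a non-zero diagonal entry, $2$ at a covered zero, and $0$ otherwise. For a UUASM the right-hand side of \eqref{count} is $n$. This proves the proposition, and it shows that $\E(n)$ consists of the symmetric UUASMs without covered zeros. \qed

\subsection{Notation}
Let $\eta$ be generic and put
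\[
[s]=\frac{\sin s}{\sin\eta},\qquad a(s)=[\eta+s],\qquad b(s)=[\eta-s],\qquad c=[2\eta],\qquad x=c^2.
\]
For two variables $s,t$ we write $\theta=s+t$, $X=[s]^2$ and $Y=[t]^2$. Then $[s+t][s-t]=X-Y$ and $a(s)b(s)=1-X$. A \emph{sinusoid} is a linear combination of $\sin s$ and $\cos s$. Every sinusoid $\psi$ satisfies
\begin{equation}\label{three}
\psi(r)[s-t]+\psi(s)[t-r]+\psi(t)[r-s]=0.
\end{equation}
With $\widetilde\psi(s)=\psi(-\eta-s)$, a special case is
\begin{equation}\label{odd}
\frac{\psi(t)}{a(s+t)}-\frac{\psi(-t)}{a(s-t)}=-\frac{[2t]\,\widetilde\psi(s)}{a(s+t)a(s-t)}.
\end{equation}
We put $\varphi_y=ya+b$. Thus $\widetilde\varphi_y(s)=[2\eta+s]-y[s]$, $\varphi_1(s)=2\cos s$ and $\varphi_{-1}(s)=-c[s]$.

Let $H(s,t)$ be analytic at the origin, let $\xi=\xi(s)$ be a local coordinate at $0$, and expand $H=\sum_{i,j\ge0}H_{i,j}\,\xi(s)^i\xi(t)^j$. We write
\[
\Det_n^\xi H=\det_{0\le i,j<n}(H_{i,j})\qquad\text{and, if $H$ is skew,}\qquad
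\Pf_n^\xi H=\underset{0\le i<j<2n}{\Pf}(H_{i,j}).
\]
If $H$ is even in each variable, we also allow $\xi$ to be a local coordinate in $X$. These quantities are the limits, as all variables tend to $0$, of $\det(H(s_i,t_j))$ and $\Pf(H(s_i,s_j))$ divided by the respective Vandermonde products in $\xi$. Triangular row and column operations give two rules.
\begin{itemize}
\item[(R1)] Nothing changes if $H$ is multiplied by $g(\xi(s))h(\xi(t))$, where $g(0)=h(0)=1$, and $g=h$ in the Pfaffian case.
\item[(R2)] If $\xi'=\lambda\xi+O(\xi^2)$ with $\lambda\ne0$, then $\Det_n^\xi=\lambda^{n(n-1)}\Det_n^{\xi'}$ and $\Pf_n^\xi=\lambda^{n(2n-1)}\Pf_n^{\xi'}$.
\end{itemize}
We write $H\sim H'$ if $H$ and $H'$ agree up to a non-zero constant and a factor as in (R1). For sequences, $F_n\doteq G_n$ means that $F_n=\pm\kappa^nG_n$, where $\kappa\ne0$ does not depend on $n$ but the sign may. Finally, $H^{\eo}$ is the part of $H$ that is even in $s$ and odd in $t$, divided by $[t]$. The parts $H^{\ee}$ and $H^{\oo}$ are defined similarly, the latter being divided by $[s][t]$. All three are power series in $X$ and $Y$.

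\subsection{Kuperberg's formulas}

\begin{theo}[{\cite[Theorem 10 and the proof of Theorem 4]{Kup02}}]\label{kup}
We have, with $k\in\{1,2\}$,
\begin{align*}
A(n;x)&\doteq\Det_n^{[s]}\frac1{a(\theta)b(\theta)},\\
A^{(2)}_\HT(2n;x,1)&\doteq\Det_n^{[s]}\Bigl(\frac1{a(\theta)}+\frac1{b(\theta)}\Bigr),\\
A_\V(2n+1;x)&\doteq\Det_n^X\Bigl(\frac1{a(\theta)b(\theta)}\Bigr)^{\oo},\\
A^{(2)}_\UU(4n;x,y,z)&\doteq\Det_n^X\Bigl(\frac{\varphi_z(s)\varphi_y(t)}{a(\theta)}\Bigr)^{\oo},\\
A^{(k)}_\QT(4n;x)&\doteq\Pf_n^{[s]}\frac{[k(t-s)]}{a(t-s)b(t-s)},\\
A^{(2)}_\OO(4n;x,y)&\doteq\Pf_n^{[s]}\Bigl(\frac{[s-t]}{a(\theta)}+y\,\frac{[s-t]}{b(\theta)}\Bigr),\\
A^{(1)}_\UO(8n;x)&\doteq\Pf_n^X\Bigl(\frac{Y-X}{a(\theta)b(\theta)}\Bigr)^{\oo},\\
A^{(2)}_\UO(8n;x,y)&\doteq\Pf_n^X\Bigl(\frac{(Y-X)\varphi_y(s)\varphi_y(t)}{a(\theta)}\Bigr)^{\oo}.
\end{align*}
\end{theo}

These are Kuperberg's formulas with global parameter $e^{i\eta}$ and spectral parameters $e^{\pm is_j},e^{\pm it_j}$ tending to $1$. Once zeros are normalized to have weight $1$, his prefactors, apart from the Vandermonde denominators, become $n$-th powers. The sinusoids $\varphi_y$ and $\varphi_z$ are the factors that contain his U-turn parameters. Their coordinates in the basis $a,b$ are proportional to the two weights of a U-turn.

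The constants $\kappa$ are fixed by the smallest cases:
\begin{equation}\label{initial}
\begin{gathered}
\tA_\V(2;x)=\tA^{(2)}_\UU(4;x)=A^{(1)}_\QT(4;x)=A^{(1)}_\UO(8;x)=1,\qquad A^{(2)}_\QT(4;x)=2,\\
A^{(2)}_\UU(4;x,y,z)=x+(1+y)(1+z),\\
A^{(2)}_\OO(4;x,y)=1+y,\qquad A^{(2)}_\UO(8;x,y)=x+(1+y)^2.
\end{gathered}
\end{equation}
By \eqref{factors} and \cite[Theorem~5]{Kup02}, each of these eight families is positive at $x=y=z=1$ for all $n$. So if $F_n$ is one of them, $F_n\doteq G_n$, $F_1=G_1$, and $G_n\ge0$ at $x=y=z=1$, then $F_n=G_n$. We refer to this step as \emph{normalization}.

\subsection{Rational coordinates}
We pass to coordinates in which the kernels are rational, a standard technique for homogeneous limits \cite{BDZ,HM}. Put $u=u(s)=b(s)/a(s)-1=-c[s]/a(s)$ and $v=u(t)$. The addition formulas give
\begin{equation}\label{rational}
\frac{a(\theta)}{a(s)a(t)}=1-\frac{uv}x,\qquad
\frac{b(\theta)}{a(s)a(t)}=(1+u)(1+v)-\frac{uv}x,\qquad
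\frac{c[s-t]}{a(s)a(t)}=v-u.
\end{equation}
With $\bar u=u(-s)$, $w=xX/(1-X)$ and $w'=xY/(1-Y)$, we have
\[
u+\bar u=-u\bar u=w,\qquad u-\bar u=-\frac{c[2s]}{1-X}.
\]
Let $q$ be an indeterminate and $S=q(1+q)$. Since $(1-uq)(1-\bar uq)=1-wS$, the polynomials $h_k(w)=(u^{k+1}-\bar u^{k+1})/(u-\bar u)$ and $\ell_k(w)=u^k+\bar u^k$ satisfy
\begin{equation}\label{gf}
\sum_{k\ge0}h_k(w)q^k=\sum_{i\ge0}w^iS^i,\qquad
\sum_{k\ge0}\ell_k(w)q^k=\frac{2-wq}{1-wS}=\sum_{i\ge0}w^iT_i,
\end{equation}
where $T_0=2$ and $T_i=q(1+2q)S^{i-1}$ for $i\ge1$.

Define a bilinear form by $\langle q^k,q^k\rangle=x^{-k}$ and $\langle q^k,q^l\rangle=0$ for $k\ne l$. For polynomials $p,r$ in $q$, let
\[
G_{p,r}=\sum_{i,j\ge0}\langle pS^i,rS^j\rangle\,w^iw'^j,\qquad
D_n(p,r)=x^{n^2}\det_{0\le i,j<n}\langle pS^i,rS^j\rangle,
\]
with $D_0=1$. By (R2), $D_n(p,r)=\Det^X_n(xG_{p,r})$. Determinants of this type are familiar from the enumeration of plane partitions \cite{MRR87,GPZ}. For a function $F$, we also let
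\[
E_F(s,t)=\sum_{\varepsilon=\pm1}\frac{F(\varepsilon s)}{[2\varepsilon s]\,a(\varepsilon s+t)a(\varepsilon s-t)}.
\]

\begin{lem}\label{kernel}
For a sinusoid $\varphi=\alpha a+\beta b$, put $p_\varphi=\beta+(\alpha+\beta)q$. Then, for any sinusoids $\varphi,\psi$,
\[
\Bigl(\frac{\varphi(s)\psi(t)}{a(\theta)}\Bigr)^{\oo}\sim-E_{\varphi\widetilde\psi}(s,t)=\frac{x\,G_{p_\varphi,p_\psi}}{(1-X)(1-Y)}.
\]
\end{lem}

\begin{proof}
Consider $\sum_{\varepsilon,\varepsilon'=\pm1}\varepsilon\varepsilon'\varphi(\varepsilon s)\psi(\varepsilon't)/a(\varepsilon s+\varepsilon't)$. By \eqref{odd} it equals $-[2s][2t]E_{\varphi\widetilde\psi}$. On the other hand, \eqref{rational} gives
\[
\frac{\varphi(s)\psi(t)}{a(\theta)}=\sum_{k\ge0}x^{-k}\,\frac{u^k\varphi(s)}{a(s)}\,\frac{v^k\psi(t)}{a(t)},\qquad \frac{\varphi(s)}{a(s)}=\alpha+\beta+\beta u.
\]
The signed sum over $\varepsilon$ turns $u^k\varphi(s)/a(s)$ into $(u-\bar u)(\beta h_k+(\alpha+\beta)h_{k-1})$, and similarly for $\psi$. By \eqref{gf}, the total is $(u-\bar u)(v-\bar v)G_{p_\varphi,p_\psi}$.
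\end{proof}

\subsection{A positivity lemma}
Let $R_+$ be the set of Laurent polynomials with non-negative integer coefficients in $x$ and any further parameters. An element of the exterior algebra over the polynomials in $q$ is called \emph{positive} if it is an $R_+$-combination of elements $q^{k_1}\wedge\dots\wedge q^{k_r}$ with $k_1<\dots<k_r$. The next lemma is an algebraic form of the usual arguments for non-intersecting paths \cite{Ste}. Part (2) relies on the fact that two adjacent end points never cause a sign, as for triangular holes of even side in lozenge tilings \cite{CEKZ}.

\begin{lem}\label{cone}
\begin{enumerate}
\item If $p$ is a product of factors $\alpha+\beta q$ with $\alpha,\beta\in R_+$, then $p\wedge pS\wedge\dots\wedge pS^{n-1}$ is positive. If $r$ is another such product, then $D_n(p,r)\in R_+$. Also $T_0\wedge\dots\wedge T_{n-1}$ is positive.
\item Let $\xi,\xi'$ be indeterminates, $P=\xi\xi'$ and $Q=(1+\xi)(1+\xi')$. Suppose that $H=\sum_{m\ge0}\sum_{k\in\mathbb Z}c_{m,k}P^mQ^k$, where $c_{m,k}\in R_+$ and each inner sum is finite. Then $\Pf_n^\xi\bigl((\xi'-\xi)H\bigr)\in R_+$.
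\end{enumerate}
\end{lem}

\begin{proof}
The following three operations preserve positivity.
\begin{itemize}
\item[(i)] Multiplying all wedge factors by $\alpha+\beta q$. Each exponent grows by $0$ or $1$, so the exponents remain weakly increasing.
\item[(ii)] Replacing $\omega$ by $q^0\wedge\omega$.
\item[(iii)] Replacing $\omega$ by $q^m\wedge q^{m+1}\wedge\omega$. Each term either vanishes, or is sorted by moving the pair as a block, which is an even permutation.
\end{itemize}
The wedge products in (1) are built by (i) and (ii). The claim about $D_n(p,r)$ then follows from the Cauchy--Binet formula.

For (2), recall that the Pfaffian of a $2$-form $\omega$ in dimension $2n$ is the coefficient of the volume form in $\omega^{\wedge n}/n!$. Hence
\begin{equation}\label{minor}
\Pf\Bigl(\sum_\iota c_\iota\,g_\iota\wedge g'_\iota\Bigr)=\sum_{\{\iota_1,\dots,\iota_n\}}c_{\iota_1}\cdots c_{\iota_n}\det(g_{\iota_1},g'_{\iota_1},\dots,g_{\iota_n},g'_{\iota_n}).
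\end{equation}
The coefficient matrix of $(\xi'-\xi)P^mQ^k$ is the form $q^m(1+q)^k\wedge q^{m+1}(1+q)^k$, taken modulo $q^{2n}$. Only the finitely many terms with $m<2n$ matter. By (R1) we may multiply $H$ by a power of $Q$, and so assume $k\ge0$ in all of them. Now take $n$ of these forms. They commute, and their product is obtained by inserting the pairs with (iii) in order of decreasing $k$, with multiplications by $1+q$ in between and at the end. It is therefore positive, and each determinant in \eqref{minor} is non-negative.
\end{proof}

\section{Weights, local equations and the partition function}\label{weights}

\subsection{Weights}
We attach to row $i$ of an admissible $N\times N$ matrix a spectral parameter $s_i$ and a space $V_i$ with basis $\ket0,\ket1$, which records the current partial sum of that row. An entry $m_{i,j}$ with $i<j$ is added to the partial sums of both rows $i$ and $j$. Writing $\bar\alpha=1-\alpha$, we define the \emph{bulk operator} $\mathsf L$ and the \emph{diagonal operator} $\mathsf K$ by
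\begin{align*}
\mathsf L(\theta)\ket{\alpha\alpha}&=a(\theta)\ket{\alpha\alpha}+c\ket{\bar\alpha\bar\alpha},&
\mathsf L(\theta)\ket{\alpha\bar\alpha}&=b(\theta)\ket{\alpha\bar\alpha},\\
\mathsf K(s)\ket0&=a(2s)\ket0+\varphi_z(s)\ket1,&
\mathsf K(s)\ket1&=\widetilde\varphi_z(s)\ket0.
\end{align*}
Starting from $\ket{0\cdots0}$, apply $\mathsf L_{ij}(s_i+s_j)$ for each position $(i,j)$ with $i<j$, and $\mathsf K_i(s_i)$ for each position $(i,i)$. The order is arbitrary, provided that $(i,j)$ comes after $(i-1,j)$ and $(i,j-1)$. Call the result
\[
\Psi(s_1,\dots,s_N)=\sum_{r\in\{0,1\}^N}\Psi_r(s_1,\dots,s_N)\ket r.
\]
Then $\Psi_r$ is a weighted sum over the admissible matrices with row sums $r$. Covered zeros do not occur, because $\mathsf K$ has no matrix element from $\ket1$ to $\ket1$.

\subsection{Local equations}
Define $\mathsf R(d)\ket{\alpha\alpha}=[2\eta+d]\ket{\alpha\alpha}$ and $\mathsf R(d)\ket{\alpha\bar\alpha}=c\ket{\alpha\bar\alpha}-[d]\ket{\bar\alpha\alpha}$. The Yang--Baxter equation \cite{Bax} and the reflection equation read
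\begin{align}
\mathsf R_{12}(s-t)\,\mathsf L_{23}(t+r)\,\mathsf L_{13}(s+r)&=\mathsf L_{23}(s+r)\,\mathsf L_{13}(t+r)\,\mathsf R_{12}(s-t),\label{ybe}\\
\mathsf R_{12}(s-t)\,\mathsf K_2(t)\,\mathsf L_{12}(s+t)\,\mathsf K_1(s)&=\mathsf K_2(s)\,\mathsf L_{12}(s+t)\,\mathsf K_1(t)\,\mathsf R_{12}(s-t).\label{re}
\end{align}
Our $\mathsf K$ is a triangular case of the general solution of \eqref{re} found in \cite{VG,GZ}. It is the case $\alpha_L=0$ of \cite[Theorem~3.2]{ABF}. Both equations can also be checked entry by entry.

\begin{lem}\label{exchange}
If $r_i=r_{i+1}$, then $\Psi_r$ is symmetric in $s_i,s_{i+1}$. Moreover, displaying only positions $i$ and $i+1$,
\begin{equation}\label{move}
\Psi_{10}(s,t)=\rho(s,t)\,\Psi_{01}(t,s)+\frac{c}{[s-t]}\,\Psi_{01}(s,t),\qquad\text{where }\rho(s,t)=\frac{[2\eta+s-t]}{[t-s]}.
\end{equation}
\end{lem}

\begin{proof}
The operators that involve $V_i$ or $V_{i+1}$ can be applied in the following groups: the pairs $(l,i),(l,i+1)$ for $l<i$, then the triple $(i,i),(i,i+1),(i+1,i+1)$, and then the pairs $(i,j),(i+1,j)$ for $j>i+1$. By \eqref{ybe} and \eqref{re}, the operator $\mathsf R_{i,i+1}(s_i-s_{i+1})$ passes through each group and interchanges $s_i$ and $s_{i+1}$ in it. On $\ket{0\cdots0}$ it acts as a scalar. Thus
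\[
\mathsf R_{i,i+1}(s_i-s_{i+1})\Psi(\dots,s_i,s_{i+1},\dots)=[2\eta+s_i-s_{i+1}]\,\Psi(\dots,s_{i+1},s_i,\dots),
\]
and the assertions are components of this identity.
\end{proof}

\subsection{The partition function}
Let $N=2n$ and $\chi=\widetilde\varphi_y$. We give the two orientations of a U-turn the weights $U_{10}(s)=\chi(s)$ and $U_{01}(s)=\chi(-2\eta-s)$, put $U_{00}=U_{11}=0$, and define
\[
Z_n(s_1,\dots,s_n)=\sum_r\Psi_r(s_1,-s_1,\dots,s_n,-s_n)\prod_{k=1}^nU_{r_{2k-1}r_{2k}}(s_k).
\]
This is a sum over $\E(n)$. Suppose that all $s_k$ are $0$. Then $U_{10}=c$ and $U_{01}=cy$. A zero has weight $1$, a diagonal $1$ has weight $1+z$, and every other non-zero entry on or above the diagonal has weight $c$. The entries above the diagonal sum to $\sum_ie_i$, which is the number of diagonal $-1$'s. So there are exactly $\mu(M)$ entries $1$ above the diagonal, and
\begin{equation}\label{special}
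Z_n(0,\dots,0)=c^n\sum_{M\in\E(n)}x^{\mu(M)}y^{\nu(M)}(1+z)^{\delta(M)}.
\end{equation}

\section{Evaluation of the partition function}\label{evaluation}

\subsection{Reduction to one component}
We use \eqref{move} to move all $1$'s of $r$ to the right. The computation follows the pattern of wanted and unwanted terms in the algebraic Bethe ansatz, where similar sums over signs occur for open chains \cite{KKM}. As before, positions that stay fixed are not displayed.

\begin{lem}\label{one}
For $0\le l\le m$, let $\Phi_l=\Psi_{0^m1}(\xi_0,\dots,\xi_{l-1},\xi_{l+1},\dots,\xi_m,\xi_l)$. Then
\[
\Psi_{10^m}(\xi_0,\dots,\xi_m)=\Phi_0\prod_{j=1}^m\rho(\xi_0,\xi_j)+\sum_{l=1}^m\Phi_l\,\frac{c}{[\xi_0-\xi_l]}\prod_{\substack{j=1\\ j\ne l}}^m\rho(\xi_l,\xi_j).
\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, apply \eqref{move} to the first two positions and the induction hypothesis to both resulting terms. The order of the parameters on the zeros is irrelevant, by Lemma~\ref{exchange}. The coefficients of $\Phi_0$ and $\Phi_1$ are visibly correct. For $l\ge2$ we need
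\[
\frac{\rho(\xi_0,\xi_1)}{[\xi_0-\xi_l]}+\frac{c}{[\xi_0-\xi_1][\xi_1-\xi_l]}=\frac{\rho(\xi_l,\xi_1)}{[\xi_0-\xi_l]},
\]
which is \eqref{three} for $\psi(\xi)=[2\eta+\xi-\xi_1]$ at the points $\xi_0,\xi_1,\xi_l$.
\end{proof}

\begin{lem}\label{signs}
The partition function $Z_n(s_1,\dots,s_n)$ equals
\[
\prod_{i=1}^n\bigl(-[2\eta+2s_i]\bigr)\sum_{t_i=\pm s_i}\ \prod_{i=1}^n\frac{\chi(t_i)}{[2t_i]}\prod_{i<j}\rho(t_i,-t_j)\;\Psi_{0^n1^n}(-t_1,\dots,-t_n,t_1,\dots,t_n).
\]
\end{lem}

\begin{proof}
By \eqref{three}, $c\chi(s)+[2s]\chi(-2\eta-s)=[2\eta+2s]\chi(-s)$. Together with \eqref{move}, this gives, for a single U-turn,
\[
U_{10}(s)\Psi_{10}(s,-s)+U_{01}(s)\Psi_{01}(s,-s)=-[2\eta+2s]\sum_{t=\pm s}\frac{\chi(t)}{[2t]}\Psi_{01}(-t,t).
\]
For $0\le k\le n$, let $\Psi^{(k)}$ be the component with index $(01)^k0^{n-k}1^{n-k}$, evaluated at
\[
(-t_1,t_1,\dots,-t_k,t_k,\ -t_{k+1},\dots,-t_n,\ t_{k+1},\dots,t_n),
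\]
and put
\[
\Sigma_k=\sum_{t_i=\pm s_i}\ \prod_{i=1}^n\frac{\chi(t_i)}{[2t_i]}\prod_{k<i<j}\rho(t_i,-t_j)\;\Psi^{(k)}.
\]
We have just seen that $Z_n=\Sigma_n\prod_i(-[2\eta+2s_i])$, so it suffices to prove $\Sigma_k=\Sigma_{k-1}$.

Apply Lemma~\ref{one} to the positions with parameters $t_k,-t_{k+1},\dots,-t_n$. The first term of that lemma yields $\Sigma_{k-1}$. The others are indexed by $l>k$ and carry the extra factor
\[
\frac{c}{[t_k+t_l]}\prod_{j>k,\ j\ne l}\rho(-t_l,-t_j).
\]
In the component belonging to such a term, both $t_k$ and $-t_k$ lie in the last block of zeros, and both $t_l$ and $-t_l$ lie in the last block of ones. This component is therefore even in $t_k$ and in $t_l$. Since $\rho(t_i,-t_j)$ is symmetric in $i$ and $j$, the $\rho$-factors that involve $t_l$ combine to $\prod_{j>k,\,j\ne l}\rho(t_l,-t_j)\rho(-t_l,-t_j)$, which is even in $t_l$. No $\rho$-factor involves $t_k$. Hence the term is a multiple of
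\[
\sum_{t_k=\pm s_k}\sum_{t_l=\pm s_l}\frac{\chi(t_k)\chi(t_l)}{[2t_k][2t_l][t_k+t_l]}
=\frac{-1}{[s_k]^2-[s_l]^2}\sum_{t_k=\pm s_k}\frac{\chi(t_k)\chi(-t_k)}{[2t_k]}=0,
\]
where the sum over $t_l$ was evaluated by \eqref{three}.
\end{proof}

\subsection{The determinant formula}
Put $X_i=[s_i]^2$ and
\begin{equation}\label{Delta}
\Delta(s,t)=a(s+t)b(s+t)a(s-t)b(s-t)=(1-X-Y)^2-xXY.
\end{equation}

\begin{theo}\label{partdet}
We have
\[
Z_n(s_1,\dots,s_n)=\frac{\prod_{i=1}^n[2\eta+2s_i]\prod_{i,j=1}^n\Delta(s_i,s_j)}{\prod_{i<j}(X_j-X_i)^2}\,\det_{1\le i,j\le n}\bigl(-E_{\varphi_z\widetilde\varphi_y}(s_i,s_j)\bigr).
\]
\end{theo}

\begin{proof}
We first show that only one matrix contributes to $\Psi_{0^n1^n}$. The first row of an admissible matrix contains no $-1$, so it vanishes if its sum is $0$. Repeating this argument, we see that the first $n$ rows and columns vanish. The remaining block has all row sums $1$ and no covered zero, so its diagonal entries are all non-zero by \eqref{count}. Its first row is thus $(1,0,\dots,0)$, and by induction the block is the identity matrix. Using $a(-s)=b(s)$, we read off the weight:
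\[
\Psi_{0^n1^n}(-t_1,\dots,-t_n,t_1,\dots,t_n)=\prod_{i=1}^n\varphi_z(t_i)\prod_{i,j=1}^nb(t_i+s_j)b(t_i-s_j).
\]
Next put $\alpha_i=[\eta+t_i]^2$. Then $a(t_i+s_j)a(t_i-s_j)=\alpha_i-X_j$ and $\rho(t_i,-t_j)=(\alpha_i-\alpha_j)/(X_j-X_i)$. Cauchy's determinant therefore gives
\[
\prod_{i<j}\rho(t_i,-t_j)=\frac{\prod_{i,j}a(t_i+s_j)a(t_i-s_j)}{\prod_{i<j}(X_j-X_i)^2}\det_{1\le i,j\le n}\Bigl(\frac1{a(t_i+s_j)a(t_i-s_j)}\Bigr).
\]
Insert both formulas into Lemma~\ref{signs}. The two products over $i,j$ combine to $\prod_{i,j}\Delta(s_i,s_j)$, which does not depend on the signs. The sum over $t_i=\pm s_i$ can then be carried out in row $i$ of the determinant.
\end{proof}

Now let all $s_i$ tend to $0$. By Lemma~\ref{kernel} and (R1), the limit is $c^nD_n(p_{\varphi_z},p_{\varphi_y})$. Comparison with \eqref{special} gives the following.

\begin{cor}\label{enum}
For all $n\ge1$,
\[
\sum_{M\in\E(n)}x^{\mu(M)}y^{\nu(M)}(1+z)^{\delta(M)}=D_n\bigl(1+(1+z)q,\ 1+(1+y)q\bigr).
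\]
\end{cor}

\section{The determinant factors: U-turns and quarter-turn symmetry}\label{dets}

\subsection{The factors as determinants}

\begin{prop}\label{asdet}
For all $n\ge1$,
\begin{align*}
A^{(2)}_\UU(4n;x,y,z)&=D_n\bigl(1+(1+z)q,\ 1+(1+y)q\bigr),\\
A^{(1)}_\QT(4n;x)&=x^{-n}D_n(1,\ 1+2q),\\
A^{(2)}_\QT(4n;x)&=D_n(q,\ 1+2q),\\
\tA^{(2)}_\UU(4n;x)&=D_{n-1}(1+q,\ 1+q),\\
\tA_\V(2n;x)&=D_{n-1}\bigl(1+2q,\ (1+q)(1+2q)\bigr).
\end{align*}
\end{prop}

\begin{proof}
The right-hand sides lie in $R_+$ by Lemma~\ref{cone}, and they agree with \eqref{initial} for $n=1$. By normalization, it suffices to prove the formulas with $\doteq$ in place of $=$. For $A^{(2)}_\UU$ this follows at once from Theorem~\ref{kup} and Lemma~\ref{kernel}.

For the others we separate even and odd indices. If $H(-s,-t)=H(s,t)$, then $\Det_{2n}^{[s]}H=\Det_n^XH^{\ee}\cdot\Det_n^XH^{\oo}$. If $H$ is skew and $H(-s,-t)=-H(s,t)$, then $\Pf_n^{[s]}H=\pm\Det_n^XH^{\eo}$, and $H^{\eo}$ is unchanged when $s$ is replaced by $-s$.

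Put $\gamma=\cot(\eta+\theta)$. Up to constants, the even and odd parts of $\gamma$ as a function of $\theta$ are $1/(a(\theta)b(\theta))$ and $[2\theta]/(a(\theta)b(\theta))$. Those of $1/a(\theta)$ are $1/a(\theta)+1/b(\theta)$ and $[\theta]/(a(\theta)b(\theta))$. Since $\varphi_1=2\cos s$ is even, we have $A^{(2)}_\UU(4n;x,1,1)\doteq\Det_n^X(1/a(\theta))^{\oo}$. So Theorem~\ref{kup} and \eqref{factors} give
\begin{align*}
A^{(1)}_\QT(4n;x)&\doteq\Det_n^X(1/a(\theta))^{\eo},&
\tA^{(2)}_\UU(4n;x)&\doteq\Det_n^X(1/a(\theta))^{\ee},\\
A^{(2)}_\QT(4n;x)&\doteq\Det_n^X\gamma^{\eo},&
2\tA_\V(2n;x)&\doteq\Det_n^X\gamma^{\ee}.
\end{align*}

\emph{The kernel $1/a(\theta)$.} Multiplication by $\varphi_{-1}=-c[s]$ turns even parts into odd parts. Lemma~\ref{kernel} therefore gives $(1/a(\theta))^{\eo}\sim G_{1,1+2q}$ and $(1/a(\theta))^{\ee}\sim G_{1,1}$. The first row of the matrix $(\langle S^i,S^j\rangle)$ is $(1,0,\dots,0)$, and $\langle qp,qr\rangle=x^{-1}\langle p,r\rangle$. Hence $D_n(1,1)=x^nD_{n-1}(1+q,1+q)$. This settles $A^{(1)}_\QT$ and $\tA^{(2)}_\UU$.

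\emph{The kernel $\gamma$.} Up to constants, the odd and even parts of $\gamma$ with respect to $t$ are
\[
\frac{[2t]}{a(s+t)a(s-t)}\qquad\text{and}\qquad\frac{[2\eta+2s]}{a(s+t)a(s-t)}.
\]
Since $[2s]=-\varphi_1(s)\widetilde a(s)$, the first gives $\gamma^{\eo}\sim E_{\varphi_1\widetilde a}\sim G_{1+2q,q}$. As $D_n$ is symmetric in its arguments, this settles $A^{(2)}_\QT$. Since $[2\eta+2s]=a(s)\widetilde\varphi_1(s)$, the second gives, by \eqref{odd}, \eqref{rational} and \eqref{gf},
\[
\gamma^{\ee}\sim\Bigl(\frac{a(s)\varphi_1(t)}{a(\theta)}\Bigr)^{\eo}=\Bigl(\frac{2+v}{1-uv/x}\Bigr)^{\eo}\sim\sum_{i,j\ge0}\langle T_i,(1+2q)S^j\rangle\,w^iw'^j.
\]
The first row of this coefficient matrix is $(2,0,\dots,0)$. For $i,j\ge1$ its entry is $x^{-1}\langle(1+2q)S^{i-1},(1+q)(1+2q)S^{j-1}\rangle$. By (R2), this settles $\tA_\V$.
\end{proof}

\subsection{Proof of Theorems~\ref{uu} and~\ref{qt}}
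Theorem~\ref{uu} follows from Corollary~\ref{enum} and the first formula of Proposition~\ref{asdet}. For Theorem~\ref{qt}, we specialize Corollary~\ref{enum} in three ways.
\begin{itemize}
\item Setting $y=1$ and $z=-1$ restricts the sum to $\delta=0$ and gives $D_n(1,1+2q)$.
\item Setting $y=1$ and taking the coefficient of $z^n$ restricts it to $\delta=n$ and gives $D_n(q,1+2q)$.
\item Setting $y=z=0$ restricts it to $\nu=0$ and gives $D_n(1+q,1+q)$.
\end{itemize}
Proposition~\ref{asdet} identifies these three determinants. \qed

\medskip
For example, with $f=1+z$ and $g=1+y$, the generating function of $\E(2)$ is
\[
x^3+(1+f)(1+g)x^2+fg\bigl(1+(1+f)(1+g)\bigr)x+f^2g^2.
\]
It yields $A^{(2)}_\UU(8;x,1,1)=x^3+9x^2+40x+16$ and $A_\QT(8;x)=(x+3)(6x+4)$.

\section{The Pfaffian factors: Off-diagonal symmetry}\label{pfs}

\subsection{The factor $A^{(2)}_\OO$}
Let $P=uv$ and $Q=(1+u)(1+v)$. By \eqref{rational},
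\[
\frac{c[s-t]}{a(\theta)}+y\,\frac{c[s-t]}{b(\theta)}=(v-u)\Bigl(\frac1{1-P/x}+\frac y{Q-P/x}\Bigr).
\]
We expand in powers of $P$ and claim that
\begin{equation}\label{oo}
A^{(2)}_\OO(4n;x,y)=x^{n(n-1)}\Pf_n^u\Bigl((v-u)\sum_{m\ge0}x^{-m}P^m\bigl(1+yQ^{-m-1}\bigr)\Bigr).
\end{equation}
This holds with $\doteq$ by Theorem~\ref{kup} and (R2). The right-hand side lies in $R_+$ by Lemma~\ref{cone}(2), and it is $1+y$ for $n=1$. Normalization proves \eqref{oo}, and hence the non-negativity of $A^{(2)}_\OO$. For instance, $A^{(2)}_\OO(8;x,y)=(1+y)^2+2xy$.

\subsection{The factors $A^{(1)}_\UO$ and $A^{(2)}_\UO$}
Here we use $\zeta=w/x=X/(1-X)$ and $\zeta'=w'/x$, and we now let $P=\zeta\zeta'$ and $Q=(1+\zeta)(1+\zeta')$. Then $(1-X)(1-Y)=1/Q$ and $Y-X=(\zeta'-\zeta)/Q$. By \eqref{Delta}, $\Delta(s,t)=\Gamma/Q^2$, where
\[
\Gamma=(1-P)^2-xPQ.
\]
In these coordinates, Lemma~\ref{cone}(2) applies to both of the series
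\begin{equation}\label{series}
\frac{1-P}\Gamma=\sum_{k\ge0}\frac{x^kP^kQ^k}{(1-P)^{2k+1}},\qquad
\frac Q\Gamma=\sum_{k\ge0}\frac{x^kP^kQ^{k+1}}{(1-P)^{2k+2}}.
\end{equation}

\begin{lem}\label{closed}
If $p=1+fq$, then $\ \Gamma\cdot xG_{p,p}=(x+f^2-xf)(1-P)+xfQ$.
\end{lem}

\begin{proof}
Put $F=\varphi_{f-1}\widetilde\varphi_{f-1}$. By Lemma~\ref{kernel}, the left-hand side is $-Q\Delta E_F$, and
\[
\Delta E_F=\sum_{\varepsilon=\pm1}\frac{F(\varepsilon s)\bigl([\eta-\varepsilon s]^2-Y\bigr)}{[2\varepsilon s]}.
\]
The numerator is a trigonometric polynomial of degree at most $2$ in $2s$, so this sum has degree at most $1$ in each of $X$ and $Y$. Hence $\Gamma\cdot xG_{p,p}$ has degree at most $1$ in each of $\zeta$ and $\zeta'$, and we may compute it modulo $\zeta^2$ and $\zeta'^2$. There $\Gamma\equiv1-(2+x)P$, and the definition of $G_{p,p}$ gives
\[
xG_{p,p}\equiv x+f^2+xf(\zeta+\zeta')+\bigl(x^2+x(1+f)^2+f^2\bigr)P.
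\]
The product is $x+f^2+xf(\zeta+\zeta')+(2xf-x-f^2)P$, as claimed.
\end{proof}

\begin{prop}\label{uoprop}
Define $\pi_{n,j}(x)$ by
\[
\Pf_n^\zeta\Bigl((\zeta'-\zeta)\,\frac{\alpha(1-P)+\beta Q}{\Gamma}\Bigr)=\sum_{j=0}^n\pi_{n,j}(x)\,\alpha^j\beta^{n-j}.
\]
Then the $\pi_{n,j}$ are polynomials with non-negative integer coefficients, $A^{(1)}_\UO(8n;x)=\pi_{n,0}(x)$, and the formula of Theorem~\ref{uo} holds.
\end{prop}

\begin{proof}
The first claim follows from \eqref{series} and Lemma~\ref{cone}(2). Since $a(\theta)b(\theta)=1-[\theta]^2$ and $[s+t]^2-[s-t]^2=[2s][2t]$, we have
\[
\Bigl(\frac{Y-X}{a(\theta)b(\theta)}\Bigr)^{\oo}\sim\frac{Y-X}{\Delta(s,t)}\sim(\zeta'-\zeta)\frac Q\Gamma.
\]
Lemmas~\ref{kernel} and~\ref{closed}, with $f=1+y$, give
\[
\Bigl(\frac{(Y-X)\varphi_y(s)\varphi_y(t)}{a(\theta)}\Bigr)^{\oo}\sim(\zeta'-\zeta)\,\frac{\bigl((1+y)^2-xy\bigr)(1-P)+(x+xy)Q}\Gamma.
\]
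By Theorem~\ref{kup}, both asserted formulas hold with $\doteq$. As $\pi_{1,0}=\pi_{1,1}=1$, they agree with \eqref{initial}, and normalization completes the proof.
\end{proof}

\subsection{The factor $\tA^{(1)}_\UO$}
In this subsection we keep track of signs, and $\kappa_1,\kappa_2,\kappa_3$ denote non-zero constants that do not depend on $n$. Let
\[
H=\frac{[s-t]}{a(\theta)}-\frac{[s-t]}{b(\theta)}=\frac{c\,(Y-X)}{a(\theta)b(\theta)}.
\]
By \eqref{oo} and (R2), $A^{(2)}_\OO(8n;x,-1)=\kappa_1^n\Pf_{2n}^{[s]}H$. Since $H(-s,-t)=H(s,t)$, sorting the indices by parity gives
\[
\Pf_{2n}^{[s]}H=(-1)^n\Pf_n^XH^{\oo}\cdot\Pf_n^XH^{\ee}.
\]
The proof of Proposition~\ref{uoprop} shows that $\Pf_n^XH^{\oo}=\kappa_2^nA^{(1)}_\UO(8n;x)$. The two terms of $H$ have the same even-even part, and $c[s-t]/a(\theta)=\sum_kx^{-k}(u^kv^{k+1}-u^{k+1}v^k)$. So the last equation of \eqref{factors} becomes
\[
\tA^{(1)}_\UO(8n;x)=\kappa_3^n\,x^{2n(n-1)}\Pf_n^w\sum_{k\ge0}x^{-k}\bigl(\ell_k(w)\ell_{k+1}(w')-\ell_{k+1}(w)\ell_k(w')\bigr).
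\]
For $n=1$ the Pfaffian is $2$. So is the left-hand side, because $A^{(2)}_\OO(8;x,-1)=-2x$. Thus $\kappa_3=1$.

By \eqref{minor} and \eqref{gf}, the Pfaffian is the sum, over $k_1<\dots<k_n$, of $x^{-k_1-\dots-k_n}$ times the determinant formed by the coefficients of $q^{k_1},q^{k_1+1},\dots,q^{k_n},q^{k_n+1}$ in $T_0,\dots,T_{2n-1}$. These exponents increase weakly, so each determinant is non-negative by Lemma~\ref{cone}(1).

\subsection{Proof of Theorems~\ref{pos} and~\ref{uo}}
The five factors in Proposition~\ref{asdet} are non-negative by Lemma~\ref{cone}(1). So is $A^{(2)}_\HT(2n;x,1)$, which equals $2$ for $n=1$ and is given by the products in \eqref{factors} otherwise. The factors $A^{(2)}_\OO$, $A^{(1)}_\UO$ and $\tA^{(1)}_\UO$ were treated in the three preceding subsections. Theorem~\ref{uo} is part of Proposition~\ref{uoprop}. Its last sentence holds because the coefficients of $y^0$ and $y^{2n}$ are $\sum_j\pi_{n,j}(x)x^{n-j}$ and $\pi_{n,n}(x)$. \qed

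\begin{thebibliography}{MRR87}

\bibitem[ABF20]{ABF}
A.~Ayyer, R.~E. Behrend and I.~Fischer, Extreme diagonally and antidiagonally symmetric alternating sign matrices of odd order, \emph{Adv. Math.} 367 (2020), 107125; arXiv:1611.03823.

\bibitem[Bax82]{Bax}
R.~J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.

\bibitem[BDZ12]{BDZ}
R.~E. Behrend, P.~Di~Francesco and P.~Zinn-Justin, On the weighted enumeration of alternating sign matrices and descending plane partitions, \emph{J. Combin. Theory Ser. A} 119 (2012), 331--363.

\bibitem[CEKZ01]{CEKZ}
M.~Ciucu, T.~Eisenk\"olbl, C.~Krattenthaler and D.~Zare, Enumeration of lozenge tilings of hexagons with a central triangular hole, \emph{J. Combin. Theory Ser. A} 95 (2001), 251--334.

\bibitem[GPZ09]{GPZ}
J.~de~Gier, P.~Pyatov and P.~Zinn-Justin, Punctured plane partitions and the $q$-deformed Knizhnik--Zamolodchikov and Hirota equations, \emph{J. Combin. Theory Ser. A} 116 (2009), 772--794.

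\bibitem[GZ94]{GZ}
S.~Ghoshal and A.~Zamolodchikov, Boundary $S$ matrix and boundary state in two-dimensional integrable quantum field theory, \emph{Internat. J. Modern Phys. A} 9 (1994), 3841--3885.

\bibitem[HM16]{HM}
C.~Hagendorf and A.~Morin-Duchesne, Symmetry classes of alternating sign matrices in the nineteen-vertex model, arXiv:1601.01859.

\bibitem[H\"on19]{Hoe}
H.~H\"ongesberg, Refined enumeration of halved monotone triangles and applications to vertically symmetric alternating sign trapezoids, arXiv:1907.13250.

\bibitem[KKM+07]{KKM}
N.~Kitanine, K.~K. Kozlowski, J.~M. Maillet, G.~Niccoli, N.~A. Slavnov and V.~Terras, Correlation functions of the open XXZ chain I, \emph{J. Stat. Mech.} (2007), P10009.

\bibitem[Kup96]{Kup96}
G.~Kuperberg, Another proof of the alternating-sign matrix conjecture, \emph{Int. Math. Res. Not.} (1996), 139--150.

\bibitem[Kup02]{Kup02}
G.~Kuperberg, Symmetry classes of alternating-sign matrices under one roof, \emph{Ann. of Math.} 156 (2002), 835--866; arXiv:math/0008184.

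\bibitem[LW25]{LW}
J.~Li\'enardy and C.~Walmsley Hagendorf, The open XXZ chain at $\Delta=-1/2$ and totally-symmetric alternating sign matrices, arXiv:2509.09209.

\bibitem[MRR83]{MRR83}
W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr., Alternating sign matrices and descending plane partitions, \emph{J. Combin. Theory Ser. A} 34 (1983), 340--359.

\bibitem[MRR87]{MRR87}
W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr., Enumeration of a symmetry class of plane partitions, \emph{Discrete Math.} 67 (1987), 43--55.

\bibitem[Rob00]{Rob}
D.~P. Robbins, Symmetry classes of alternating sign matrices, arXiv:math/0008045.

\bibitem[Ste90]{Ste}
J.~R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} 83 (1990), 96--131.

\bibitem[VG93]{VG}
H.~J. de~Vega and A.~Gonz\'alez-Ruiz, Boundary $K$-matrices for the six vertex and the $n(2n-1)$ $A_{n-1}$ vertex models, \emph{J. Phys. A} 26 (1993), L519--L524.

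\bibitem[Zei96]{Zei}
D.~Zeilberger, Proof of the alternating sign matrix conjecture, \emph{Electron. J. Combin.} 3(2) (1996), R13.

\end{thebibliography}

\end{document}
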